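\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathbf T}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\del}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On rulings and Stein fillings of contact torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golla and Lisca proved that, for a large family of contact torus bundles, the Stein fillings (i) have $c_1=0$ and $b_1=0$, (ii) have the same Betti numbers and finitely many diffeomorphism types, and (iii) are unique up to diffeomorphism when the monodromy is elliptic. We give a short proof, which reduces every case to a sphere bundle with two disjoint sections. It uses no gauge theory, no classification of tight contact structures and no isotopy theorem for symplectic plane curves.
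\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The fillings of a contact 3--manifold can often be determined by attaching a cap and studying holomorphic spheres in the resulting closed manifold. After Eliashberg's theorem on $S^3$~\cite{El}, this was done by McDuff~\cite{McD90} and Lisca~\cite{Li} for lens spaces, and by Ohta and Ono~\cite{OO} for links of simple singularities. Golla and Lisca~\cite{GL} used neighborhoods of cycles of spheres as caps. In this way they defined a contact structure $\xi_Y$ on each member $Y$ of a family $\F$ of torus bundles. Our purpose is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{GL}}]\label{t:main}
For every $Y\in\F$ the contact manifold $(Y,\xi_Y)$ is Stein fillable. Its Stein fillings satisfy $c_1=0$ and $b_1=0$, they all have the same Betti numbers, and they form finitely many diffeomorphism classes. If $Y$ is elliptic there is exactly one class.
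\end{thm}

The proof applies to all exact fillings, and the diffeomorphisms preserve orientations.

Let us recall the family $\F$. Write $\T_A$ for the oriented torus bundle with monodromy $A\in SL_2(\Z)$. It is \textbf{elliptic}, \textbf{parabolic} or \textbf{hyperbolic} according as $|\operatorname{tr}A|$ is less than, equal to or greater than $2$. Set
\[
A(d_1,\dots,d_m)=\begin{pmatrix}d_m&1\\-1&0\end{pmatrix}\cdots\begin{pmatrix}d_1&1\\-1&0\end{pmatrix}.
\]
A \textbf{cycle} is a union $D=C_1\cup\dots\cup C_r$, $r\ge2$, of embedded symplectic spheres in a symplectic 4--manifold, meeting in positive transverse double points, whose dual graph is a circle with vertices in this order. Its \textbf{type} is $(s_1,\dots,s_r)$, where $s_i=C_i^2$. A regular neighborhood of $D$ has boundary $\T_{A(-s_1,\dots,-s_r)}$~\cite{Ne}. The family $\F$ consists of the following bundles $Y$, each listed with the type of a cycle whose neighborhood has boundary $-Y$.
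\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ll|l}
 & Y & & \text{type}\\ \hline
\text{elliptic} & \T_{A(\ep)} & \ep=-1,0,1 & (1,0,\ep-1)\\
\text{elliptic} & \T_{-A(\ep)} & \ep=-1,0,1 & (\ep-2,-1)\\
\text{parabolic} & -\T_{A(0,-n)} & n\le4 & (n,0)\\
\text{hyperbolic} & -\T_{-A(c)} & c\ge3 & (1,2-c)\\
\text{hyperbolic} & -\T_{-A(c_1,\dots,c_\ell)} & \ell\ge2 & (1,1-c_1,-c_2,\dots,-c_{\ell-1},1-c_\ell)
\end{array}
\]
In the last row all $c_i\ge2$ and some $c_i\ge3$. Moreover, $c_i\ge t_i$ for all $i$, for some string $(t_1,\dots,t_\ell)$ obtained from $(0,0)$ by moves $(\dots,x,y,\dots)\mapsto(\dots,x+1,1,y+1,\dots)$.\footnote{In the language of~\cite{GL}, $(c_1,\dots,c_\ell)=\rho(d)$ with $d$ embeddable. The bundle in the fourth row is printed there as $-\T_{A(-c)}$, but the cap used there to define $\xi_Y$ has type $(1,2-c)$ and boundary $\T_{-A(c)}$. We follow the cap.} The contact structure $\xi_Y$ is the one induced on the boundary of the concave neighborhood $W_Y$ of the cycle constructed by Li and Mak~\cite{LM1}.

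The proof in~\cite{GL} runs through several separate arguments. Among their ingredients are Lisca's analysis of chains of spheres and isotopy theorems for lines, conics and nodal cubics. The second row also requires Honda's classification of tight structures, Gay's theorem on Giroux torsion and three results from Seiberg--Witten theory. Li, Mak and Min~\cite{LMM} later proved finiteness up to symplectic deformation, through a classification of cycles and the theory of symplectic log Calabi--Yau pairs~\cite{LM2}. Min, Roy and Wang~\cite{MRW} proved uniqueness up to deformation for the parabolic and some elliptic bundles by means of spinal open books. We do not address deformation classes.

Our proof has two steps. First, if the cycle has a component $F$ of square zero, then comparing $c_1(F)=2$ with $D\cdot F=2$ on a singular fiber produces a sphere that can be blown down. Induction ends at a sphere bundle with two disjoint sections, which is determined by one integer. This handles every row but the second. For the second row we find an immersed sphere with $c_1\ge2$ inside the cap, passing to a covering space when necessary. A theorem of McDuff~\cite{McD92} and an elementary inequality then reduce this row to the first step.

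Several ideas are borrowed. The caps, and the passage to a nodal sphere in the second row, come from~\cite{GL}. Contracting the singular fibers of a ruling is the classical way to find toric models of anticanonical pairs~\cite{GHK,Fr}, and symplectic pairs are reduced to minimal ones in~\cite{LM2}. Exactness is used in a similar way in~\cite{LMY}. The inequality is a form of Noether's inequality, and for Cremona reduction of symplectic classes see~\cite{KK}.

Section~\ref{s:caps} describes the caps and shows that Stein fillings exist. Section~\ref{s:fillings} proves the rest of Theorem~\ref{t:main}.

\section{The symplectic caps}\label{s:caps}

In this section we fix $Y\in\F$ and show that $(Y,\xi_Y)$ is Stein fillable. The cap $(W,\om)=W_Y$ is obtained from the plumbing construction of Gay and Stipsicz~\cite{GS}, as described in~\cite[Section 2.1.1]{LM1}. That construction has the following properties.
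\begin{itemize}
\item Locally $C_i=\{w_i=0\}$ for a complex coordinate $w_i$, defined up to a smooth factor of modulus one. Near a node, $\om$ is the standard form in the two coordinates $w_i,w_j$. Elsewhere along $C_i$ it is the sum of an area form on $C_i$ and the standard form in $w_i$.
\item On $W\setminus D$ we have $\om=d\lambda$. Locally $\lambda$ is the sum of a smooth form and the terms $-a_i\,d\arg w_i$, where the $a_i$ are positive constants.
\item The Liouville field of $\lambda$ points inward along $\del W$, and each of its trajectories runs from $\del W$ to $D$.
\end{itemize}
By definition $\xi_Y=\ker\lambda|_{\del W}$.

Let $Q=(C_i\cdot C_j)$. Computing $b_1(Y)$ from the plumbing and from the monodromy $A$ gives $1+\dim\ker Q=1+\dim\ker(A-I)$. Since $\operatorname{tr}A\ne2$ in every row, $Q$ is nonsingular. It also has a positive eigenvalue, because either some $s_i>0$, or $r=2$ and $\det Q=s_1s_2-4<0$.

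\subsection*{Existence of a Stein filling}
The next lemma is well known; compare~\cite{GHK,LMM}.

\begin{lemma}\label{l:ample}
Each type in the table is realized by a cycle of complex curves which is the support of an effective ample divisor on a smooth projective surface $Z$.
\end{lemma}

\begin{proof}
Start from three general lines in $\CP$, or from a line and a conic. For the last row, blow up nodes as prescribed by the moves leading to $(t_1,\dots,t_\ell)$, and take the total transform. This gives a cycle $\bar D\subset\bar Z$ with affine complement. Blowing up distinct smooth points $p_1,\dots,p_m$ of $\bar D$ and taking the proper transform gives a cycle $D\subset Z$ of the required type.

A compact curve in $Z\setminus D$ must meet one of the last $m$ exceptional curves. Its line bundle is trivial on $D$, so it yields a relation $M|_{\bar D}\cong\mathcal O_{\bar D}(\sum n_ip_i)$, with $M\in\operatorname{Pic}\bar Z$ and some $n_i\ne0$. As $p_i$ moves, $\mathcal O_{\bar D}(p_i)$ runs through a coset of $\operatorname{Pic}^0\bar D\cong\C^*$. Hence we can choose the points so that none of these countably many relations holds. Every curve in $Z$ then meets $D$.

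By the Perron--Frobenius theorem, the largest eigenvalue of $Q$ has a positive eigenvector. Approximating and rescaling it, we find positive integers $v_i$ such that $L=\sum v_iC_i$ satisfies $L\cdot C_j>0$ for all $j$. The Nakai--Moishezon criterion shows that $L$ is ample.
\end{proof}

We identify the contact structure at infinity of $Z\setminus D$ by an interpolation in the manner of McLean~\cite{McL}.

\begin{prop}\label{p:stein}
The contact manifold $(Y,\xi_Y)$ has a Stein filling.
\end{prop}

\begin{proof}
Let $J$ be the complex structure of $Z$ and put $d^cf=-df\circ J$. The cycles in $W$ and $Z$ have the same type, so we can identify small neighborhoods of them, respecting all orientations. We arrange that $w_i,w_j$ are holomorphic coordinates near the nodes, and that the $\om$--normal bundle of $C_i$ is $J$--invariant, with $dw_i$ complex linear on it. Then $\om$ tames $J$ near $D$.

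Let $\sigma_i$ be the section of $\mathcal O(C_i)$ defining $C_i$. Since $L$ is ample, there are Hermitian metrics for which $\phi_1=-\sum v_i\log\|\sigma_i\|$ is a potential on $Z\setminus D$ of a K\"ahler form on $Z$. For $t\in[0,1]$ set
\[
\phi_0=-\sum a_i\log\|\sigma_i\|,\qquad \phi_t=(1-t)\phi_0+t\phi_1,\qquad \lambda_t=(1-t)\lambda+t\,d^c\phi_1 .
\]
In a local holomorphic frame, $\sigma_i=uw_i+O(|w_i|^2)$ with $u$ smooth and nonzero. So $d^c\log\|\sigma_i\|-d\arg w_i$ is bounded, and therefore so is $\lambda_t-d^c\phi_t$. The forms $d\lambda_t$ extend smoothly over $D$ and tame $J$ there, while $|d\phi_t|\to\infty$ at $D$, uniformly in $t$. Thus, close to $D$,
\[
d\phi_t\wedge\lambda_t\wedge d\lambda_t\ \ge\ \bigl(\kappa|d\phi_t|^2-\kappa'|d\phi_t|\bigr)\,\mathrm{vol}\ >\ 0
\]
for some constants $\kappa,\kappa'>0$. For large $R$, the form $\lambda_t$ is therefore a contact form on $\{\phi_t=R\}$, and by Gray's theorem these contact manifolds are all isomorphic. For $t=1$ we have the boundary of the Stein domain $\{\phi_1\le R\}$. For $t=0$ the inequality says that $\phi_0$ increases along the Liouville flow near $D$. So each trajectory crosses $\{\phi_0=R\}$ once, and the flow identifies this level with $(Y,\xi_Y)$.
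\end{proof}

\section{Fillings}\label{s:fillings}

In this section we study the closed manifolds obtained by capping a filling, and we deduce Theorem~\ref{t:main} from Propositions~\ref{p:positive}, \ref{p:par} and~\ref{p:ell}. We use the same letter for a surface, its homology class and its Poincar\'e dual.

A \textbf{pair} $(X,D)$ is a closed, connected symplectic 4--manifold $(X,\om)$ together with a cycle $D\subset X$. By adjunction,
\begin{equation}\label{e:adj}
c_1(C_i)=C_i^2+2=D\cdot C_i\qquad\text{for all }i.
\end{equation}
The pair is \textbf{exact} if $[\om]$ is a real linear combination of the $C_i$. It is \textbf{anticanonical} if $X$ is simply connected, $b_2^+(X)=1$ and $c_1(X)=D$. Diffeomorphisms of pairs preserve all orientations and the numbering of the components.

A \textbf{corner blowup} is a blowup at a node of $D$, after which the exceptional sphere is added to the cycle. An \textbf{interior blowup} is a blowup at a smooth point of $D$, after which we take the proper transform. Conversely, a symplectic $(-1)$--sphere can be blown down if it is a component of a cycle of length at least three, or if it meets $D$ once, transversely and positively. As usual, one first makes the intersections orthogonal by a small isotopy~\cite[Lemma 2.3]{Go}; see also~\cite{LM2}. We need two elementary facts.
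\begin{enumerate}
\item[(B1)] Being anticanonical is preserved by blowups and blowdowns. Being exact is preserved by blowdowns and by corner blowups.
\item[(B2)] Up to diffeomorphism, the result of a blowup or of a corner blowdown depends only on the diffeomorphism class of the pair and on the node or component involved.
\end{enumerate}
For (B1), a blowup with exceptional class $e$ subtracts $e$ from $c_1$ and from $D$, and a multiple of $e$ from $[\om]$. A blowdown projects $[\om]$ and the $C_i$ to $e^\perp$, and after a corner blowup $e$ is itself a component. For (B2), a blowup is specified by a chart in which the branches of $D$ are oriented coordinate axes. A corner blowdown is specified by a tubular neighborhood in which the adjacent branches are fibers. These data are unique up to isotopy.

From now on $J$ is a tame almost complex structure making $D$ holomorphic, chosen anew after each blowup or blowdown. By a $J$--sphere we mean the image of a somewhere injective holomorphic sphere. Distinct $J$--spheres intersect positively. A $J$--sphere $B$ satisfies $c_1(B)\le B^2+2$, with equality exactly when it is embedded~\cite[Section 2.6]{MS}. Our main tool is the following theorem of Gromov and McDuff.

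\begin{thm}[{\cite{Gr}, \cite[Section 4]{McD90}; see also~\cite{We}}]\label{t:ruling}
Let $F$ be an embedded $J$--sphere of square zero in a closed, connected symplectic 4--manifold $X$, with $J$ tame. Then one of the following holds:
\begin{enumerate}
\item the $J$--spheres homologous to $F$ are the fibers of a smooth $S^2$--bundle $X\to\Sigma$;
\item $F=\sum_{j=1}^k m_jB_j$ in homology, where $k\ge2$, $m_j\ge1$, and the $B_j$ are distinct $J$--spheres with connected union.
\end{enumerate}
\end{thm}

We stress that $J$ need not be generic. A relation $F=mB$ with $m\ge2$ would give $c_1(B)=1$ and $B^2=0$, which is impossible by parity. So if (2) fails, the space of $J$--spheres in the class $F$ is compact. These spheres are embedded and pairwise disjoint, and by automatic transversality~\cite{HLS} they foliate an open and closed subset of $X$.

\begin{lemma}\label{l:key}
Let $(X,D)$ be an exact pair, and let $F$ be a component of $D$ of square zero for which Case~(2) holds. Then there is an embedded $J$--sphere $E$ with
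\[
E^2=-1,\qquad E\cdot F=0,\qquad E\cdot D=1.
\]
Given a component $S$ with $S\cdot F=1$, we may also require $E\cdot S=0$.
\end{lemma}

\begin{proof}
The numbers $B_j\cdot F$ are nonnegative and $F^2=0$, so they all vanish. Each $B_j$ meets some other $B_i$, so expanding $B_j\cdot F=0$ gives $B_j^2<0$. Hence $c_1(B_j)\le1$, and equality means that $B_j$ is an embedded $(-1)$--sphere.

If $B_j\subset D$ then $c_1(B_j)=D\cdot B_j$ by~\eqref{e:adj}. Otherwise $B_j$ meets $D$, because it has positive area and the pair is exact, and so $c_1(B_j)\le1\le D\cdot B_j$. Therefore
\[
2=c_1(F)=\sum m_j\,c_1(B_j)\le\sum m_j\,D\cdot B_j=D\cdot F=2,
\]
and $c_1(B_j)=D\cdot B_j$ for every $j$. Some $B_j$ has $c_1(B_j)=1$, and any such sphere will do as $E$.

If $S\cdot F=1$, then $S$ is none of the $B_j$, so exactly one $B_j$ meets $S$, and it has $m_j=1$. It contributes at most $1$ to $\sum m_jc_1(B_j)=2$. Thus $E$ can be chosen among the others.
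\end{proof}

\subsection*{Caps with a positive sphere}
The next result covers the hyperbolic bundles, the elliptic bundles $\T_{A(\ep)}$ and the parabolic bundles with $n\ge1$.

\begin{prop}\label{p:positive}
Fix a type $(s_1,\dots,s_r)$ with $s_1>0$. The exact pairs of this type are anticanonical and form finitely many diffeomorphism classes. If $s_1=1$ and $r\le3$, there is at most one class.
\end{prop}

\begin{proof}
Make $s_1$ corner blowups on $C_1$. If the resulting cycle has length three, also blow up the node which is not on $C_1$. When $s_1=1$ and $r\le3$ the final length is four. By (B1) and (B2), it is now enough to treat types with $s_1=0$ and $r\ge4$, and to prove uniqueness when $r=4$.

Apply Theorem~\ref{t:ruling} to $F=C_1$. In Case~(2), take the sphere $E$ given by Lemma~\ref{l:key} with $S=C_2$. Either $E$ meets $D$ once transversely, or it is one of $C_4,\dots,C_{r-1}$, in which case $r\ge5$. Blow it down. The new pair is exact, has length at least four, and has the same $s_1$ and $s_2$. Since $b_2$ drops, after finitely many steps we reach a pair $(X_0,D_0)$ in Case~(1).

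In $X_0$, by positivity of intersections, the two components adjacent to $C_1$ are disjoint sections and all the others are fibers. Distinct fibers are disjoint, so $D_0$ consists of two sections and two fibers, and the base is a sphere. The group of orientation-preserving diffeomorphisms of $S^2$ fixing two points is homotopy equivalent to $SO(2)$~\cite{Sm}. Hence $(X_0,D_0)$ has type $(0,s_2,0,-s_2)$ and is determined up to diffeomorphism by $s_2$. A fiber and a section generate $H_2(X_0;\Z)$, so this pair is anticanonical by~\eqref{e:adj}. By (B1), so is $(X,D)$.

We have $D_0^2=8$, and each blowup lowers the square of the cycle by one. So $(X,D)$ is obtained from $(X_0,D_0)$ by exactly $8-D^2=8-2r-\sum s_i$ blowups. By (B2) there are finitely many choices for each. If $r=4$ there is no choice: all blowups are interior, with $-s_3$ of them on $C_3$ and $-s_2-s_4$ on $C_4$.
\end{proof}

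\subsection*{Parabolic bundles}

\begin{prop}\label{p:par}
For each $n\le0$, the exact pairs of type $(n,0)$ are anticanonical and diffeomorphic to one another.
\end{prop}

\begin{proof}
Apply Theorem~\ref{t:ruling} to $F=C_2$, and suppose that Case~(1) holds. The sphere $C_1$ has degree two over $\Sigma$, so $\Sigma=S^2$, $b_2(X)=2$ and $c_1(X)^2=8$. The classes $C_1,C_2$ form a rational basis, so $c_1(X)=D$ by~\eqref{e:adj}. This contradicts $D^2=n+4\le4$.

Hence Lemma~\ref{l:key} provides a $(-1)$--sphere which misses $C_2$ and meets $C_1$ once. Blowing it down gives an exact pair of type $(n+1,0)$. By induction, $(X,D)$ is obtained from an exact pair of type $(1,0)$ by $1-n$ interior blowups on $C_1$. Now apply Proposition~\ref{p:positive}, (B1) and (B2).
\end{proof}

\subsection*{Elliptic bundles}
Only the types $(n,-1)$ with $n=-3,-2,-1$ remain. For these we use a second theorem of McDuff, whose proof also relies on holomorphic spheres alone.

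\begin{thm}[{\cite{McD92}; see also~\cite[Chapter 7]{We}}]\label{t:immersed}
Suppose that a closed, connected symplectic 4--manifold contains an immersed $J$--sphere $S$ with $c_1(S)\ge2$, for some tame $J$. Then it is deformation equivalent to a K\"ahler surface which is a blowup of $\CP$ or of a $\mathbb{CP}^1$--bundle over a curve.
\end{thm}

We also need two standard facts.
\begin{enumerate}
\item[(E)] The set of classes of symplectic $(-1)$--spheres is invariant under deformations of $\om$. For every tame $J$, each such class is a sum of classes of $J$--spheres~\cite{McD90,We}.
\item[(G)] Suppose that two embedded $J$--spheres with $c_1\ge1$ in an almost complex 4--manifold meet once, transversely. Then every neighborhood of their union contains an embedded $J$--sphere in the sum of their classes. This is the gluing theorem~\cite{Si}, \cite[Chapter 10]{MS}, whose regularity hypothesis holds by~\cite{HLS}.
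\end{enumerate}

\begin{lemma}\label{l:nodal}
Let $(X,\om)$ be closed and connected, and let $N\subset X$ be an immersed $J$--sphere whose only singularity is one transverse double point. Suppose that $[\om]=N$ and that $\delta=N^2$ lies in $\{1,2,3\}$. Then $X$ is rational, $c_1(X)=N$, and there are at least six disjoint, embedded $J$--spheres of square $-1$, each meeting $N$ once transversely.
\end{lemma}

\begin{proof}
By adjunction $c_1(N)=\delta$. If $\delta\ge2$, Theorem~\ref{t:immersed} applies to $N$. If $\delta=1$, pull $J$ back to the infinite cyclic universal cover of a regular neighborhood of $N$. There $N$ unwinds to an infinite chain of embedded $J$--spheres with $c_1=1$. Glue two consecutive ones by (G), and project the result to $X$. This gives an immersed holomorphic sphere with $c_1=2$. It is somewhere injective because it has no branch points, so Theorem~\ref{t:immersed} applies in this case too.

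If $X$ is a blowup of a bundle over $\Sigma$ with fiber class $f$, then $N\cdot f=\om(f)>0$. So a sphere maps to $\Sigma$ with nonzero degree, and $\Sigma=S^2$. Thus $X$ is rational. Since $b_2^+(X)=1$ and $c_1(X)-N$ is orthogonal to $N$, we have $c_1(X)^2\le N^2\le3$. It follows that $X$ is deformation equivalent to a blowup of $\CP$ at $k\ge6$ distinct points. By moving the points we may assume that no three are collinear.

Each such presentation gives the usual basis $h,e_1,\dots,e_k$, in which
\[
c_1(X)=3h-\sum e_i,\qquad N=ah-\sum b_ie_i.
\]
By (E), the integers $b_i=\om(e_i)$ and $a-b_1-b_2=\om(h-e_1-e_2)$ are positive. Choose a presentation with $a$ minimal, and order it so that $b_1\ge\dots\ge b_k$. The quadratic transformation centered at the first three points gives another presentation, with line class $2h-e_1-e_2-e_3$. Minimality therefore implies $b_1+b_2+b_3\le a$.

Put $x_i=b_i/a\in(0,1)$ and $y_i=b_i-1\ge0$. The equations $3a-\sum b_i=\delta=a^2-\sum b_i^2$ give $\sum x_i<3$ and $\sum x_iy_i=a-3$. Hence
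\[
a-3=\sum_{i} x_iy_i\ \le\ \sum_{i\le3}x_iy_i+y_3\sum_{i\le3}(1-x_i)\ \le\ y_1+y_2+y_3\ \le\ a-3 .
\]
The first inequality is strict if $y_3>0$, and the second is strict if $y_1>y_3$. So all $b_i=1$ and $a=3$, that is, $N=c_1(X)$.

Every $J$--sphere has positive integral area, and $\om(e_i)=1$. By (E), each $e_i$ is therefore represented by a single $J$--sphere, which is embedded by adjunction. Since $e_i\cdot e_j=0$ for $i\ne j$ and $e_i\cdot N=1$, these spheres have the stated properties.
\end{proof}

\begin{prop}\label{p:ell}
For each $n\in\{-3,-2,-1\}$, the exact pairs of type $(n,-1)$ are anticanonical and diffeomorphic to one another.
\end{prop}

\begin{proof}
Blow down $C_2$. Then $C_1$ becomes a symplectic sphere $N$ with one positive node and $N^2=n+4$. The arguments for (B1) and (B2) apply equally to this cycle of length one. In particular, after rescaling, $[\om]=N$. Choose a tame $J$ making $N$ holomorphic. Lemma~\ref{l:nodal} and (B1) show that $(X,D)$ is anticanonical.

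Now blow down $1-n\le4$ of the spheres given by the lemma, which raises the square of $N$ to $5$, and blow up the node again. The result is an exact pair of type $(1,-1)$. Blowups at distinct points commute, so $(X,D)$ is diffeomorphic to the result of $1-n$ interior blowups on the first component of that pair. Proposition~\ref{p:positive} and (B2) give uniqueness.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}}
A Stein filling exists by Proposition~\ref{p:stein}. Let $P$ be any Stein filling, or any exact filling. After rescaling $P$ and adding a collar from the symplectization, glue it to $W=W_Y$ to obtain a pair $(X,D)$. With real coefficients, excision and duality give $H_2(X,P)\cong H^2(W)\cong\R^r$, and hence an exact sequence
\[
H_2(P)\longrightarrow H_2(X)\xrightarrow{\ B\,\mapsto\,(B\cdot C_i)_i\ }\R^r\longrightarrow H_1(P)\longrightarrow H_1(X).
\]
A class orthogonal to all the $C_i$ comes from $P$, where $\om$ is exact, so it has zero area. Thus $[\om]$ lies in the span of the $C_i$, and the pair is exact.

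Propositions~\ref{p:positive}, \ref{p:par} and~\ref{p:ell} cover all the types in the table. They show that $(X,D)$ is anticanonical and belongs to one of finitely many diffeomorphism classes, with a single class in each elliptic case. Since $P$ is the complement of an open regular neighborhood of $D$, the same finiteness and uniqueness hold for $P$.

The class $c_1(X)=D$ restricts to zero on $P$, so $c_1(P)=0$. The map to $\R^r$ is onto because $Q$ is nonsingular, and $H_1(X)=0$, so $b_1(P)=0$. As $\del P$ is connected, also $b_3(P)=\dim H_1(P,\del P)=0$. Finally, $\chi(X)=12-c_1(X)^2=12-D^2$ and $\chi(W)=r$, so
\[
b_2(P)=\chi(X)-\chi(W)-1=11-3r-\sum s_i ,
\]
which does not depend on $P$.\footnote{For the parabolic bundles this equals $5-n$, which corrects the value $4-n$ stated in~\cite[Theorem 3.5]{GL}.}\qed

\begin{thebibliography}{99}

\bibitem{El} Y. Eliashberg, \emph{Filling by holomorphic discs and its applications}, Geometry of low-dimensional manifolds, 2, London Math. Soc. Lecture Note Ser. 151, 1990, 45--67.

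\bibitem{Fr} R. Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

\bibitem{GS} D. T. Gay and A. I. Stipsicz, \emph{Symplectic surgeries and normal surface singularities}, Algebr. Geom. Topol. \textbf{9} (2009), 2203--2223.

\bibitem{GL} M. Golla and P. Lisca, \emph{On Stein fillings of contact torus bundles}, Bull. Lond. Math. Soc. \textbf{48} (2016), 19--37. Numbering follows arXiv:1412.0828.

\bibitem{Go} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{GHK} M. Gross, P. Hacking and S. Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015), 65--168.

\bibitem{HLS} H. Hofer, V. Lizan and J.-C. Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. \textbf{7} (1997), 149--159.

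\bibitem{KK} Y. Karshon and L. Kessler, \emph{Distinguishing symplectic blowups of the complex projective plane}, J. Symplectic Geom. \textbf{15} (2017), 1089--1128.

\bibitem{LM1} T.-J. Li and C. Y. Mak, \emph{Symplectic divisorial capping in dimension 4}, J. Symplectic Geom. \textbf{17} (2019). Numbering follows arXiv:1407.0564.

\bibitem{LM2} T.-J. Li and C. Y. Mak, \emph{Symplectic log Calabi--Yau surface---deformation class}, arXiv:1510.06131.

\bibitem{LMM} T.-J. Li, C. Y. Mak and J. Min, \emph{Circular spherical divisors and their contact topology}, arXiv:2002.10504.

\bibitem{LMY} T.-J. Li, C. Y. Mak and K. Yasui, \emph{Calabi--Yau caps, uniruled caps and symplectic fillings}, Proc. Lond. Math. Soc. \textbf{114} (2017), 159--187.

\bibitem{Li} P. Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008), 765--799.

\bibitem{McD90} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712; erratum, \textbf{5} (1992), 987--988.

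\bibitem{McD92} D. McDuff, \emph{Immersed spheres in symplectic 4-manifolds}, Ann. Inst. Fourier \textbf{42} (1992), 369--392.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{McL} M. McLean, \emph{Reeb orbits and the minimal discrepancy of an isolated singularity}, Invent. Math. \textbf{204} (2016), 505--594.

\bibitem{MRW} H. Min, A. Roy and L. Wang, \emph{Spinal open books and symplectic fillings with exotic fibers}, arXiv:2410.10697.

\bibitem{Ne} W. D. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\bibitem{OO} H. Ohta and K. Ono, \emph{Simple singularities and symplectic fillings}, J. Differential Geom. \textbf{69} (2005), 1--42.

\bibitem{Si} J.-C. Sikorav, \emph{The gluing construction for normally generic $J$-holomorphic curves}, Fields Inst. Commun. \textbf{35} (2003), 175--199.

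\bibitem{Sm} S. Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem{We} C. Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\end{thebibliography}
\end{document}
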